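# Dividing by the resultant: a short proof of the filtration of two-row plethysms for SL₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutiérrez, Martínez, Szwej and Wildon proved that, over any field, the $\mathrm{SL}_2$-module $\Delta^{(n,m)}\operatorname{Sym}^dE$ has a filtration with layers $\operatorname{Sym}_{n+m}\operatorname{Sym}^{d-k}E\otimes\Delta^{(n-k,m-k)}\operatorname{Sym}^kE$. We give a short elementary proof. The dual module consists of polynomials $P$ in two binary forms, and every layer is identified by the formula $P\mapsto P(hf,hg)/\operatorname{Res}(f,g)$.

## 1. Introduction

Let $\mathbb F$ be a field and $E$ the natural representation of the group scheme $\mathrm{SL}_2$ over $\mathbb F$. Write $V_d=\operatorname{Sym}^dE$ for the space of binary forms of degree $d$ in a basis $X,Y$ of $E$.

For a finite-dimensional space $V$, let $\operatorname{Sym}_nV\subseteq V^{\otimes n}$ be the space of symmetric tensors. For $n\ge m\ge0$, the Weyl module $\Delta^{(n,m)}V$ is the image of the map

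$$
\psi:\operatorname{Sym}_nV\otimes\operatorname{Sym}_mV\longrightarrow\bigl({\textstyle\bigwedge^2}V\bigr)^{\otimes m}\otimes V^{\otimes(n-m)}
$$

that wedges the $i$th factor of $V^{\otimes n}$ with the $i$th factor of $V^{\otimes m}$ for each $i\le m$.

**Theorem.** *Let $n\ge m\ge1$ and $d\ge1$, and put $r=\min(m,d)$. There are $\mathrm{SL}_2$-submodules*

$$
0=W_0\subseteq W_1\subseteq\dots\subseteq W_r=\Delta^{(n,m)}V_d
$$

*such that*

$$
W_k/W_{k-1}\;\cong\;\operatorname{Sym}_{n+m}V_{d-k}\otimes\Delta^{(n-k,m-k)}V_k\qquad(1\le k\le r).
$$

**Previous work.** For $m\le d$ this is Theorem 1.1 of Gutiérrez, Martínez, Szwej and Wildon [1], with the layers in the same order. The case $n=m=1$ is an instance of the Wronskian isomorphism [2, 3], and the one-layer case $m=1$ belongs to earlier work on hook shapes [4, 5]. The theorem was motivated by a product rule in the Cartan subalgebra of quantum $\mathfrak{sl}_2$. Khovanov [6, 7] has since categorified that rule in a different way, using torus-equivariant sheaves.

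The only proof of the filtration that I know is the one in [1]. It has four stages, followed by a dimension count.

1. It builds maps from coproducts, Wronskians and exterior products, and shows that they descend to the Weyl module (§§2.8–2.9 and 4.1).
2. It embeds each expected layer in the target of one of these maps, using an injectivity theorem from [5] (§3.1).
3. It proves that a map defined by a signed sum of skew Schur polynomials is surjective, using two inductions on partitions (§3.2).
4. It combines these results to bound each layer from below (§4.3).

**What is new.** The contribution of this paper is the proof in Section 3. We filter the dual module by vanishing on pairs of forms with a common factor, and bound each layer from *above* by dividing by a resultant. The resulting maps on layers are injective by definition, so this one step replaces all four stages. As in [1], a dimension count finishes the argument.

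The proof uses no result of [1] or [5]. Its inputs are three classical facts, stated in Section 2 and proved in Section 4. Section 5 deduces the theorem over every commutative ring and for $\mathrm{GL}_2$.

The general device of filtering polynomials by successive specialisations and extracting a forced factor is known from the Gordon filtrations of [8, 9].

## 2. Three classical facts

Polynomials are formal polynomials over $\mathbb F$, and we evaluate them at points with coordinates in an algebraic closure $\overline{\mathbb F}$. Polynomial identities can be checked on such points. So can equivariance for the smooth group scheme $\mathrm{SL}_2$. Finite fields therefore need no separate treatment.

We identify $(\operatorname{Sym}_nV)^*$ with the space $\operatorname{Sym}^n(V^*)$ of homogeneous polynomials of degree $n$ on $V$. A linear form $\lambda$ corresponds to the polynomial $f\mapsto\lambda(f^{\otimes n})$.

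Let $A_{n,m}(V)$ be the space of polynomials $P(f,g)$ on $V\times V$ that are homogeneous of degree $n$ in $f$ and degree $m$ in $g$, and satisfy

$$
P(f,g+tf)=P(f,g)\tag{1}
$$

identically in the scalar $t$. This space is zero if $m<0$.

**Fact 1 (the dual Weyl module).** *Let $n\ge m\ge0$ and $\dim V=d+1\ge2$. Then $A_{n,m}(V)\cong(\Delta^{(n,m)}V)^*$ as $\mathrm{GL}(V)$-modules, and*

$$
\dim A_{n,m}(V)=\binom{n+d}{d}\binom{m+d}{d}-\binom{n+1+d}{d}\binom{m-1+d}{d}.
$$

For $k\ge1$ and $f,g\in V_k$, the resultant $R_k(f,g)$ is the determinant, in the monomial bases, of Sylvester's map

$$
V_{k-1}\oplus V_{k-1}\to V_{2k-1},\qquad(a,b)\mapsto af+bg.
$$

It has bidegree $(k,k)$, and it is nonzero because $R_k(X^k,Y^k)=\pm1$. It satisfies (1), by column operations. It is $\mathrm{SL}_2$-invariant because $\mathrm{SL}_2$ acts on each $V_j$ with determinant $1$.

**Fact 2 (the resultant).** *A bihomogeneous polynomial on $V_k\times V_k$ that vanishes whenever $f$ and $g$ have a common linear factor is divisible by $R_k$.*

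**Fact 3 (Saalschütz's identity).** *For integers $n,m,d\ge0$,*

$$
\binom{n+d}{d}\binom{m+d}{d}=\sum_{k=0}^d\binom{n+m+d-k}{d-k}\binom nk\binom mk .
$$

## 3. Proof of the theorem

**The filtration.** Put $A=A_{n,m}(V_d)$. For $0\le k\le d$, let $I_k\subseteq A$ be the kernel of the equivariant substitution

$$
P\longmapsto P(hf,hg),\qquad h\in V_{d-k},\quad f,g\in V_k.\tag{2}
$$

Thus $I_k$ consists of the polynomials in $A$ that vanish on all pairs with a common factor of degree $d-k$. Binary forms split over $\overline{\mathbb F}$, so $I_k\subseteq I_{k-1}$. Clearly $I_d=0$. Also $I_0=A$: for scalars $a,b$, condition (1) and $m\ge1$ give

$$
P(ah,bh)=a^nb^mP(h,h)=a^nb^mP(h,0)=0.
$$

**Division by the resultant.** Let $1\le k\le d$ and $P\in I_{k-1}$. If $f,g\in V_k$ have a common linear factor, then $hf$ and $hg$ have a common factor of degree $d-k+1$, so $P(hf,hg)=0$. Applying Fact 2 to the coefficient of each monomial in $h$, we see that

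$$
\delta_k(P)=\frac{P(hf,hg)}{R_k(f,g)}
$$

is a polynomial. It is homogeneous of degrees $n+m$, $n-k$, $m-k$ in $h$, $f$, $g$ respectively. It satisfies (1) because its numerator and denominator do. Hence we have a linear map

$$
\delta_k:I_{k-1}\longrightarrow B_k:=\operatorname{Sym}^{n+m}(V_{d-k}^*)\otimes A_{n-k,m-k}(V_k).
$$

This map is equivariant because $R_k$ is invariant, and its kernel is $I_k$ by definition. So it induces an injection

$$
I_{k-1}/I_k\hookrightarrow B_k.\tag{3}
$$

Since $B_k=0$ for $k>m$ and $I_d=0$, it follows that $I_r=0$.

**The count.** Subtract Fact 3 for $(n+1,m-1,d)$ from Fact 3 for $(n,m,d)$. By Fact 1, the result is

$$
\dim A=\sum_{k=0}^d\binom{n+m+d-k}{d-k}\left[\binom nk\binom mk-\binom{n+1}k\binom{m-1}k\right].
$$

The bracket vanishes for $k=0$ and for $k>m$. For $1\le k\le r$ it equals $\dim A_{n-k,m-k}(V_k)$, again by Fact 1, so the $k$th summand is $\dim B_k$. Therefore

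$$
\sum_{k=1}^r\dim(I_{k-1}/I_k)=\dim A=\sum_{k=1}^r\dim B_k,
$$

and every injection (3) is an isomorphism.

Finally, let $W_k$ be the annihilator of $I_k$ in $A^*\cong\Delta^{(n,m)}V_d$. These submodules increase from $W_0=0$ to $W_r=\Delta^{(n,m)}V_d$, and

$$
W_k/W_{k-1}\cong(I_{k-1}/I_k)^*\cong B_k^*\cong\operatorname{Sym}_{n+m}V_{d-k}\otimes\Delta^{(n-k,m-k)}V_k.\qquad\blacksquare
$$

**Example.** Take $n=m=d=2$. Then $A$ is the space of quadratic forms $q$ in the three Plücker coordinates $p_{01},p_{02},p_{12}$ of a pair of binary quadratics. With $h=h_0X+h_1Y$, we get $\delta_1(q)=q(h_0^2,h_0h_1,h_1^2)\,R_1$. The image is the five-dimensional space $B_1$. The kernel $I_1$ is spanned by $p_{02}^2-p_{01}p_{12}=\pm R_2$.

## 4. Proofs of the classical facts

Nothing in this section is new. Fact 1 is the two-row case of standard monomial theory [10, 11]. Fact 2 follows from the theory of resultants and symmetric polynomials in [12, Ch. IV]. Fact 3 is a case of [13, (5.28)].

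### Proof of Fact 1

The dual of $\operatorname{im}\psi$ is $\operatorname{im}\psi^*$, and

$$
\psi(f^{\otimes n}\otimes g^{\otimes m})=(f\wedge g)^{\otimes m}\otimes f^{\otimes(n-m)}.
$$

So, in coordinates $f_0,\dots,f_d$ and $g_0,\dots,g_d$, the space $\operatorname{im}\psi^*$ is spanned by the products

$$
\prod_{i=1}^m(f_{a_i}g_{b_i}-f_{b_i}g_{a_i})\prod_{i=m+1}^nf_{a_i}.\tag{4}
$$

These satisfy (1), so $\operatorname{im}\psi^*\subseteq A_{n,m}(V)$.

Order monomials lexicographically with $f_0>\dots>f_d>g_0>\dots>g_d$. Write each monomial of bidegree $(n,m)$ as

$$
M=f_{a_1}\cdots f_{a_n}\,g_{b_1}\cdots g_{b_m},\qquad a_1\le\dots\le a_n,\quad b_1\le\dots\le b_m,
$$

and call it *standard* if $a_i<b_i$ for all $i\le m$. Standard monomials correspond to semistandard tableaux of shape $(n,m)$ with entries in $\{0,\dots,d\}$. By the Jacobi–Trudi identity $s_{(n,m)}=h_nh_m-h_{n+1}h_{m-1}$ [14, Theorem 7.16.1], their number is the dimension claimed in Fact 1.

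Each standard monomial is the leading monomial of the corresponding product (4). The dimension of a space of polynomials equals its number of leading monomials. It therefore suffices to show that the leading monomial $M$ of any nonzero $P\in A_{n,m}(V)$ is standard.

Suppose instead that $b_i\le a_i$ for some $i$, and put $j=a_i$. Let $u,v,w$ be vectors of independent variables, except that $u_s=0$ for $s\ge j$ and $v_s=0$ for $s\le j$. By (1),

$$
P(u+w,v+w)=P(u+w,v-u),
$$

so this polynomial has degree at most $n$ in $w$. In particular, it does not contain the monomial

$$
N=\prod_{s:\,a_s<j}u_{a_s}\prod_{s:\,a_s\ge j}w_{a_s}\prod_{s:\,b_s\le j}w_{b_s}\prod_{s:\,b_s>j}v_{b_s},
$$

whose degree in $w$ is at least $(n-i+1)+i=n+1$.

On the other hand, $N$ occurs in $M(u+w,v+w)$ with coefficient $1$, since every factor that can supply a $u$ or a $v$ must do so. Suppose $N$ also occurs in $M'(u+w,v+w)$ for a monomial $M'\ne M$ of bidegree $(n,m)$. Then $M'$ arises from $N$ by renaming every $u$ as $f$, every $v$ as $g$, and each factor $w$ as either $f$ or $g$, keeping all subscripts. The number of factors $w$ renamed as $f$ is fixed by the bidegree, and $M$ arises by choosing those with the largest subscripts. Hence $M'>M$, so $M'$ does not occur in $P$.

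Thus $N$ does occur in $P(u+w,v+w)$, a contradiction. $\blacksquare$

### Proof of Fact 2

Substitute

$$
f=\prod_{i=1}^k(X+x_iY),\qquad g=\prod_{j=1}^k(X+y_jY).
$$

This identifies the polynomials of bidegree $(n,m)$ in $(f,g)$ with the polynomials that are symmetric in the $x_i$ and in the $y_j$ separately, and have degree at most $n$ in each $x_i$ and at most $m$ in each $y_j$. Indeed, by the fundamental theorem on symmetric polynomials, the products $e_1(x)^{c_1}\cdots e_k(x)^{c_k}$ form a basis of the symmetric polynomials in $x$. Their lexicographic leading monomials are distinct and have $x_1$-degree $c_1+\dots+c_k$.

Under this substitution, $R_k$ becomes $\pm\prod_{i,j}(x_i-y_j)$ [12, Ch. IV, §8].

Let $Q$ have bidegree $(n,m)$ and vanish on pairs with a common linear factor. Its image is divisible by every $x_i-y_j$, and hence by their product. The quotient is again separately symmetric, with degree at most $n-k$ in each $x_i$ and at most $m-k$ in each $y_j$. It is zero if either bound is negative. The quotient therefore corresponds to a polynomial $Q'$ of bidegree $(n-k,m-k)$, and $Q=R_kQ'$. $\blacksquare$

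### Proof of Fact 3

Only terms with $k\le n$ contribute. For these, Vandermonde's convolution gives

$$
\binom{n+m+d-k}{d-k}=\sum_{j=k}^d\binom{n-k}{j-k}\binom{m+d}{d-j}.
$$

Substitute this into the right side of Fact 3, use $\binom nk\binom{n-k}{j-k}=\binom nj\binom jk$, and apply Vandermonde's convolution twice more:

$$
\begin{aligned}
\sum_{j=0}^d\binom nj\binom{m+d}{d-j}\sum_{k=0}^j\binom jk\binom mk
&=\sum_{j=0}^d\binom nj\binom{m+d}{d-j}\binom{m+j}{j}\\
&=\binom{m+d}{d}\sum_{j=0}^d\binom nj\binom dj\\
&=\binom{m+d}{d}\binom{n+d}{d}.\qquad\blacksquare
\end{aligned}
$$

## 5. Complements

This section is not needed for the theorem.

**Corollary.** *The theorem holds over every commutative ring. It also holds for $\mathrm{GL}_2$ if the $k$th layer is tensored with $\det^{k^2}$.*

*Proof.* Weyl modules of free modules are free and commute with base change [10], so it suffices to work over $\mathbb Z$. Form $A$, $I_k$, $B_k$ over $\mathbb Q$, and let $A^{\mathbb Z}$, $I_k^{\mathbb Z}$, $B_k^{\mathbb Z}$ be their lattices of polynomials with integer coefficients. The dual of an integral Weyl module consists of the integer polynomials that annihilate $\ker\psi$. So, by Fact 1 over $\mathbb Q$, the lattices $A^{\mathbb Z}$ and $B_k^{\mathbb Z}$ are dual to the integral modules in the theorem.

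All these lattices are saturated in the groups of integer polynomials. Their reductions modulo a prime $p$ therefore embed in the corresponding spaces over $\mathbb F_p$. By Section 3, the dimensions of $A$, $I_k$, $B_k$ do not depend on the field, so these embeddings are isomorphisms.

The resultant is a primitive polynomial, so Gauss's lemma shows that $\delta_k$ maps $I_{k-1}^{\mathbb Z}$ into $B_k^{\mathbb Z}$. This map has kernel $I_k^{\mathbb Z}$. It is surjective modulo every prime, hence surjective. Now dualise as before.

Equivariance can be checked over $\mathbb Q$. An element $\gamma\in\mathrm{GL}_2$ has determinant $(\det\gamma)^{j(j+1)/2}$ on $V_j$, so Sylvester's map gives $R_k(\gamma f,\gamma g)=(\det\gamma)^{k^2}R_k(f,g)$. Thus $I_{k-1}/I_k\cong B_k\otimes\det^{-k^2}$, and dualising gives the stated twist. $\blacksquare$

**Comparison with the original filtration.** For $m\le d$, our filtration coincides with that of [1]. The substitution (2) is the transpose of the map to the Weyl module induced by the evaluation map $\pi_{(n,m),0,k,d-k}$ of [1]. Hence $W_k$ is the auxiliary submodule $S_{m-k}$ of [1, §4.3]. It is shown there that $S_{m-k}$ lies in the filtration term $M_{m-k}$, and comparing dimensions gives $W_k=M_{m-k}$.

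## References

1. Á. Gutiérrez, Á. L. Martínez, M. Szwej and M. Wildon, *A field-independent filtration of plethystic modules for $\mathrm{SL}_2(\mathbb F)$ that categorifies a product rule for the Cartan subalgebra of $\mathcal U_q(\mathfrak{sl}_2)$*, arXiv:2607.06749 (2026).
2. M. Aprodu, G. Farkas, Ş. Papadima, C. Raicu and J. Weyman, *Koszul modules and Green's conjecture*, Invent. Math. 218 (2019), 657–720.
3. E. McDowell and M. Wildon, *Modular plethystic isomorphisms for two-dimensional linear groups*, J. Algebra 602 (2022).
4. Á. L. Martínez and M. Wildon, *A new modular plethystic $\mathrm{SL}_2(\mathbb F)$-isomorphism $\operatorname{Sym}^{N-1}E\otimes\bigwedge^{N+1}\operatorname{Sym}^{d+1}E\cong\Delta^{(2,1^{N-1})}\operatorname{Sym}^dE$*, J. Algebra 682 (2025).
5. Á. Gutiérrez, Á. L. Martínez, M. Szwej and M. Wildon, *Modular isomorphisms of $\mathrm{SL}_2(\mathbb F)$-plethysms for Weyl modules labelled by hook partitions*, arXiv:2509.01490 (2025).
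6. M. Khovanov, *Coherent sheaves on projective spaces and a lifting of the integral form of the Cartan subalgebra for quantum $\mathfrak{sl}(2)$*, arXiv:2608.09711 (2026).
7. M. Khovanov, *A categorification of the integral form of the Cartan subalgebra for quantum $\mathfrak{sl}(2)$*, arXiv:2608.15327 (2026).
8. A. V. Stoyanovsky and B. L. Feigin, *Functional models for representations of current algebras and semi-infinite Schubert cells*, Funct. Anal. Appl. 28 (1994), 55–72.
9. B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi and S. Yanagida, *A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials*, arXiv:0904.2291 (2009).
10. K. Akin, D. A. Buchsbaum and J. Weyman, *Schur functors and Schur complexes*, Adv. Math. 44 (1982), 207–278.
11. C. De Concini, D. Eisenbud and C. Procesi, *Young diagrams and determinantal varieties*, Invent. Math. 56 (1980), 129–165.
12. S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.
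13. R. L. Graham, D. E. Knuth and O. Patashnik, *Concrete Mathematics*, 2nd ed., Addison-Wesley, 1994.
14. R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.
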